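\documentclass[fleqn,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{.2cm}\noindent{\bf Proof: }}{\hfill$\Box$\vspace{.3cm}}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOs}{\mathcal{O}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\case}[1]{\smallskip\noindent{\it #1}:}

\title{Fast Dynamic Programming for $[\rho,\sigma]$-Domination\\ Without Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Rooij, Bodlaender, van Leeuwen, Rossmanith, and Vatshelle proved that, for finite or cofinite $\rho$ and $\sigma$, the $[\rho,\sigma]$-dominating sets of each size can be counted in $\bigOs(s^k)$ time on tree decompositions of width~$k$, and in $\bigOs(s^{\frac{\omega}{2}k})$ time on branch decompositions of width~$k$.
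Here, $s$ is the number of vertex states of the problem and $\omega$ is the matrix multiplication constant.
We give a short proof of both results, with polynomial factors that are no larger than the original ones.

We show that the required counts can be read from the digits of a single number, which is a weighted sum over all $s$-colourings of the input graph.
The textbook algorithm for counting colourings computes this number, and it joins two tables by multiplying them entry by entry.
No subset convolution, M\"obius transform, or Fourier transform is applied to any table.
\end{abstract}

\section{Introduction}
Many hard graph problems become tractable when the input comes with a decomposition of small width~$k$.
The usual algorithm fills a table for each node of the decomposition, with an entry for every assignment of one of $s$ states to about $k$ vertices.
Ideally, computing a table takes little longer than writing it down.
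The obstacle is the step that merges two tables.

In this paper, we consider the $[\rho,\sigma]$-domination problems~\cite{TelleP97}, which include {\sc Dominating Set}, {\sc Total Dominating Set}, and {\sc Perfect Code}.
Their natural states record how many neighbours a vertex has in a partial solution.
These numbers add up when two tables are merged, and so merging is a convolution.
We remove this convolution by rewriting the problem before the dynamic programming starts.

\paragraph{Treewidth-Based Algorithms.}
The central result of van Rooij et al.~\cite[Theorem~3.13]{Source} counts the $[\rho,\sigma]$-dominating sets of each size in an $n$-vertex graph in
\[ \bigO\big(n^3 (sk)^{2(s-2)} s^{k+1}\, i_\times(n)\big) \]
time, where $i_\times(n)$ is the cost of multiplying $n$-bit numbers.
Its proof extends fast subset convolution~\cite{BjorklundHKK07}.
It moves tables between three sets of states, and it attaches vectors of ranks to the entries in order to discard invalid combinations after each join.

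Van Rooij~\cite{Rooij20} later combined Fourier and M\"obius transforms over a suitable prime field, which gives $\bigO(s^{k+2}kn^2(k\log s+\log n))$ arithmetic operations; see also~\cite{Rooij21}.
Brand et al.~\cite{BrandCLP25} streamlined fast joins by describing them through tensor decompositions and Yates' algorithm.
All these approaches keep the natural tables and supply a fast algorithm for their convolution.
For some pairs of finite sets, Focke et al.~\cite{Focke22} lowered the base~$s$; we do not pursue this.

We prove the theorem of~\cite{Source} with running time $\bigO(n^3 s^{k+1} i_\times(n))$ (Theorem~\ref{thm:tw}).
An optional refinement lowers this to $\bigO(n^2 k s^{k+1} i_\times(n))$ (Corollary~\ref{cor:tw}), which is also within the bound of~\cite{Rooij20} when its operations are performed on $n$-bit numbers.

\paragraph{Branchwidth-Based Algorithms.}
For a graph with $m$ edges and a branch decomposition of width~$k$, the bound in~\cite[Theorem~4.9]{Source} is $\bigO(mn^2(sk)^{2(s-2)}s^{\frac{\omega}{2}k}i_\times(n))$.
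It needs a further proof, which combines ranks and asymmetric states with Dorn's use of matrix multiplication~\cite{Dorn06}.
After our rewriting, Dorn's method applies directly and gives $\bigO(mn^2s^{\frac{\omega}{2}k}i_\times(n))$ (Theorem~\ref{thm:bw}).

\paragraph{Techniques.}
Suppose that a vertex with $d$ neighbours in the solution received a weight~$\lambda^d$.
Then we would not need to count its neighbours, since each of them could contribute a factor~$\lambda$ on its own.
We show that, modulo any integer $M\geq 2$, the conditions $d\in\rho$ and $d\in\sigma$ are linear combinations of such powers, with exactly $s$ terms in total.
Choosing one term for each vertex is an $s$-colouring.

The ingredients have a history.
Expanding vertex conditions into powers and regrouping the factors by edges is how Freedman, Lov\'asz, and Schrijver~\cite{FreedmanLS07} express flows as weighted homomorphisms.
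It is also known in that literature that the number of perfect matchings is a limit of two-state partition functions.
Describing symmetric constraints by linear recurrences is standard for Holant problems~\cite{CaiGW16}.
Our modulus plays the role of the small parameter in border rank decompositions~\cite{Bini80}, which Christandl et al.~\cite{ChristandlLVW20} apply to a whole tensor network at once.
Running an entire dynamic programme in a transformed domain has been used to save space~\cite{LokshtanovN10,FurerY14}, also for {\sc Dominating Set}~\cite{BelbasiF17}.
Finally, storing a polynomial in the digits of an integer is Kronecker's substitution.
Our contribution is the resulting $s$-state identity for all $[\rho,\sigma]$-domination problems and the proof that it gives; we have not found these in the literature.

\paragraph{Model of Computation.}
We use the RAM model of~\cite{Source}, and we charge for the length of all numbers.
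The function $i_\times(\ell)$ may be taken to be F\"urer's bound $\ell\log(\ell)\,2^{\bigO(\log^*\ell)}$, as in~\cite{Source}, or the later bound $\ell\log\ell$~\cite{HarveyH21}.
In both cases,
\begin{equation}\label{eq:mult}
i_\times(jn)=\bigO(j\cdot i_\times(n)) \qquad\text{for } 1\leq j\leq n^{\bigO(1)}.
\end{equation}
Division with remainder of $\ell$-bit numbers also takes $\bigO(i_\times(\ell))$ time~\cite[Chapter~9]{GathenG13}.
The sets $\rho$ and $\sigma$ are fixed, so $s$ is a constant.
The factors that this hides in our bounds are only polynomial in~$s$.

\paragraph{Paper Organisation.}
Section~\ref{sec:prelim} contains the definitions.
The proof for tree decompositions is in Sections~\ref{sec:twframework} and~\ref{sec:rhosigma}, and Section~\ref{sec:poly} gives the refinement.
Section~\ref{sec:bw} treats branch decompositions, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
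Let $G=(V,E)$ be a simple graph with $n\geq 1$ vertices and $m$ edges, and let $N(v)$ be the set of neighbours of~$v$.
For $D\subseteq V$, we write $d_D(v)=|N(v)\cap D|$.
The indicator function of a set $\tau\subseteq\N=\{0,1,\ldots\}$ is $\chi_\tau$.
Throughout, $0^0=1$.

\subsection{Combinatorial Problems Studied}
\begin{definition}[{$[\rho,\sigma]$}-dominating set]
For $\rho,\sigma\subseteq\N$, a set $D\subseteq V$ is \emph{$[\rho,\sigma]$-dominating} if $d_D(v)\in\sigma$ for all $v\in D$ and $d_D(v)\in\rho$ for all $v\notin D$.
\end{definition}
Let $P_\kappa$ be the number of such sets of size~$\kappa$, and let $P(z)=\sum_{\kappa=0}^n P_\kappa z^\kappa$.
The numbers $P_0,\ldots,P_n$ answer the existence, minimisation, maximisation, and counting variants of the problem.

The \emph{threshold} of a finite set $\tau\subseteq\N$ is $\max\tau$, and that of a cofinite set is $1+\max(\N\setminus\tau)$; the sets $\emptyset$ and $\N$ have threshold~$0$.
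We assume that $\rho$ and $\sigma$ are each finite or cofinite, with thresholds $p$ and~$q$.
As in~\cite{Source}, the \emph{number of states} is $s=p+q+2$.

\begin{definition}[partition function]
Let $S$ be a finite set of states, let $w:S\to\Q$, and let $h:S\times S\to\Q$ be symmetric.
The \emph{partition function} of $G$ with these weights is
\[ Z=\sum_{c:V\to S}\;\prod_{v\in V}w(c(v))\prod_{\{u,v\}\in E}h(c(u),c(v)). \]
\end{definition}
We call any map from a set of vertices to $S$ a \emph{colouring}.

\subsection{Graph Decompositions}
\paragraph{Tree Decompositions.}
A \emph{tree decomposition} of $G$ is a tree with a bag $X_x\subseteq V$ at each node~$x$, such that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree.
Its \emph{width} is $\max_x|X_x|-1$.
As usual, a given decomposition is assumed to have $\bigO(n)$ nodes.

A rooted decomposition is \emph{nice} if the root bag is empty and each node $x$ has one of four types.
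A \emph{leaf} has an arbitrary bag.
An \emph{introduce} or \emph{forget node} has one child~$y$, and $X_x$ arises from $X_y$ by adding or removing one vertex, respectively.
A \emph{join node} has two children $l$ and $r$ with $X_l=X_r=X_x$.
A decomposition of width $k$ can be turned into a nice one of width $k$ with $\bigO(n)$ nodes in $k^{\bigO(1)}n$ time~\cite{Kloks94}.

Let $V_x$ be the union of the bags at and below~$x$, let $U_x=V_x\setminus X_x$, and let $E_x$ be the set of edges with an endpoint in~$U_x$.
It follows from the definition that all neighbours of vertices in $U_x$ lie in~$V_x$, and that $V_l\cap V_r=X_x$ at a join node.

\paragraph{Branch Decompositions.}
A \emph{branch decomposition} of $G$, in rooted form, is a binary tree whose leaves correspond bijectively to the edges of~$G$.
For a node~$x$, let $E_x$ be the set of edges at the leaves of its subtree, and let $V_x$ be the set of their endpoints.
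The \emph{middle set} $X_x$ consists of the vertices incident with both $E_x$ and $E\setminus E_x$, and again $U_x=V_x\setminus X_x$.
The \emph{width} is $\max_x|X_x|$.

\subsection{Fast Matrix Multiplication}
We let $\omega\geq 2$ be a constant such that two $t\times t$ matrices of $\ell$-bit integers can be multiplied in $\bigO(t^\omega\, i_\times(\ell+\log t))$ time.
Every number above the exponent of matrix multiplication has this property.
Like~\cite{Source}, we absorb the arbitrarily small excess into~$\omega$.

\section{Dynamic Programming on Tree Decompositions}\label{sec:tw}
We first recall how to compute a partition function.
We then show that $[\rho,\sigma]$-domination is a special case.

\subsection{General Framework on Tree Decompositions}\label{sec:twframework}
The following algorithm is the standard one for counting colourings and homomorphisms; see for example~\cite{DiazST02}.

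\begin{proposition}\label{prop:tw}
Let $|S|=s\geq 2$, and let $w$ and $h$ be integer weights, given modulo an $\ell$-bit number $Q$ with $\ell\geq n$.
From a tree decomposition of width~$k$, one can compute $Z\bmod Q$ in $\bigO(ns^{k+1}i_\times(\ell))$ time.
\end{proposition}
\begin{proof}
Make the decomposition nice.
For a node $x$ and a colouring $c$ of~$X_x$, put
\begin{equation}\label{eq:table}
A_x(c)=\sum_{c'}\;\prod_{v\in U_x}w(c'(v))\prod_{\{u,v\}\in E_x}h(c'(u),c'(v)),
\end{equation}
where $c'$ ranges over the extensions of $c$ to~$V_x$.
The only entry at the root is~$Z$.
We compute the tables bottom-up, writing $(c,\alpha)$ for $c$ extended by state $\alpha$ on the introduced or forgotten vertex.

\case{Leaf node} The sets $U_x$ and $E_x$ are empty, so $A_x(c)=1$.

\case{Introduce node} The sets $U_x$ and $E_x$ are those of the child~$y$, so $A_x(c,\alpha)=A_y(c)$.

\case{Forget node} The forgotten vertex $v$ enters $U_x$, and its edges to $X_x$ enter~$E_x$. Hence
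\[ A_x(c)=\sum_{\alpha\in S}w(\alpha)\,A_y(c,\alpha)\prod_{u\in N(v)\cap X_x}h(c(u),\alpha). \]

\case{Join node} The sets $U_l$ and $U_r$ partition $U_x$ and have no edges between them. Hence
\[ A_x(c)=A_l(c)\cdot A_r(c). \]

In a forget node, we tabulate the product over the neighbours by including one neighbour at a time, with at most $s^2+s^3+\dots+s^{k+1}\leq 2s^{k+1}$ multiplications.
Thus each of the $\bigO(n)$ nodes takes $\bigO(s^{k+1})$ operations modulo~$Q$.
\end{proof}

\subsection{$[\rho,\sigma]$-Domination Problems}\label{sec:rhosigma}
We start by writing the condition on a single vertex as a sum of powers.

\begin{lemma}\label{lem:powers}
Let $\tau\subseteq\N$ be finite or cofinite with threshold~$t$, and let $M\geq 2$ be an integer.
Put $\lambda_0=0$ if $\tau$ is finite and $\lambda_0=1$ otherwise, and put $\lambda_i=iM$ for $1\leq i\leq t$.
There are $a_0,\ldots,a_t\in\Q$ such that, for every $d\in\N$,
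\[ f_\tau(d)=\sum_{i=0}^t a_i\lambda_i^d \]
is an integer congruent to $\chi_\tau(d)$ modulo~$M$.
\end{lemma}
\begin{proof}
The $\lambda_i$ are distinct, so we can choose the $a_i$ by solving the Vandermonde system $f_\tau(d)=\chi_\tau(d)$, $0\leq d\leq t$.
As $M$ divides $\lambda_1,\ldots,\lambda_t$, there are integers $g_j$ with
\[ \prod_{i=0}^t(\xi-\lambda_i)=\xi^{t+1}-\lambda_0\xi^t-M\sum_{j=0}^t g_j\xi^j. \]
For $d\geq t$, substitute $\xi=\lambda_i$, multiply by $a_i\lambda_i^{d-t}$, and sum over~$i$. This gives
\[ f_\tau(d+1)=\lambda_0f_\tau(d)+M\sum_{j=0}^t g_jf_\tau(d-t+j). \]
By the definition of the threshold, $\chi_\tau(d+1)=\lambda_0\chi_\tau(d)$ for $d\geq t$.
The lemma follows by induction on~$d$.
\end{proof}

For example, {\sc Perfect Code} has $\rho=\{1\}$.
Here $f_\rho(d)=(M^d-0^d)/M$, with values $0,1,M,M^2,\ldots$

We now apply the lemma to $\rho$ and to~$\sigma$, and we introduce one state for each term of $f_\rho$ and one for each term of~$f_\sigma$.
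This gives a set $S=S_\rho\sqcup S_\sigma$ of $(p+1)+(q+1)=s$ states.
A state $\alpha$ inherits the coefficient $a_\alpha$ and the base $\lambda_\alpha$ of its term.
We put $b_\alpha=0$ for $\alpha\in S_\rho$ and $b_\alpha=1$ for $\alpha\in S_\sigma$.
For an integer~$z$, define the weights
\begin{equation}\label{eq:weights}
w(\alpha)=a_\alpha z^{b_\alpha},\qquad\qquad h(\alpha,\beta)=\lambda_\alpha^{b_\beta}\,\lambda_\beta^{b_\alpha}.
\end{equation}

\begin{lemma}\label{lem:identity}
With the weights~\eqref{eq:weights}, $Z$ is an integer and $Z\equiv P(z)\pmod M$.
\end{lemma}
\begin{proof}
Group the colourings $c$ of $V$ by the set $D=c^{-1}(S_\sigma)$.
The edge $\{u,v\}$ contributes a factor $\lambda_{c(v)}$ if $u\in D$, and a factor $\lambda_{c(u)}$ if $v\in D$.
So the term of $c$ in $Z$ is $z^{|D|}\prod_{v}a_{c(v)}\lambda_{c(v)}^{d_D(v)}$.
For fixed~$D$, the states of the vertices range independently over $S_\sigma$ or~$S_\rho$. Therefore
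\[ Z=\sum_{D\subseteq V}z^{|D|}\prod_{v\in D}f_\sigma(d_D(v))\prod_{v\notin D}f_\rho(d_D(v)). \]
By Lemma~\ref{lem:powers}, each summand is an integer.
Modulo~$M$, it equals $z^{|D|}$ if $D$ is $[\rho,\sigma]$-dominating, and $0$ otherwise.
\end{proof}

The main result follows by taking $z$ and $M$ large enough.

\begin{theorem}\label{thm:tw}
Let $\rho,\sigma\subseteq\N$ be finite or cofinite, with $s$ states.
From a tree decomposition of $G$ of width~$k$, the numbers $P_0,\ldots,P_n$ of $[\rho,\sigma]$-dominating sets of each size can be computed in $\bigO(n^3s^{k+1}i_\times(n))$ time.
\end{theorem}
\begin{proof}
Take $z=2^n$ and $M=z^{n+1}$.
Since $P_\kappa\leq\binom{n}{\kappa}<z$, we have $0\leq P(z)<M$.
By Lemma~\ref{lem:identity}, the numbers $P_\kappa$ are the digits of $Z\bmod M$ in base~$z$.

It remains to clear the denominators of~$w$.
Let $\Delta$ be the absolute value of the product of the determinants of the two Vandermonde systems.
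Then $1\leq\Delta\leq(sM)^{s^2}$, and Cramer's rule gives the integers $\Delta a_\alpha$ with a constant number of operations on $\bigO(\log M)$-bit numbers.
The integer weights $\Delta w$ and $h$ have partition function $\Delta^nZ$.
We compute it modulo $Q=\Delta^nM$ by Proposition~\ref{prop:tw}, and we divide the result by $\Delta^n$ to obtain $Z\bmod M$.
As $Q$ has $\bigO(n^3)$ bits, this takes $\bigO(ns^{k+1}i_\times(n^3))$ time, which is $\bigO(n^3s^{k+1}i_\times(n))$ by~\eqref{eq:mult}.
\end{proof}

\subsection{Improving the Polynomial Factors}\label{sec:poly}
Theorem~\ref{thm:tw} already implies Theorem~3.13 of~\cite{Source}, and the rest of the paper does not depend on this subsection.
Here we show that one needs a factor $\Delta$ in the modulus only for each vertex of a bag, instead of for each vertex of~$G$.

\begin{corollary}\label{cor:tw}
From a tree decomposition of width $k\geq 1$, one can compute $P_0,\ldots,P_n$ in $\bigO(n^2ks^{k+1}i_\times(n))$ time, and their sum in $\bigO(nks^{k+1}i_\times(n))$ time.
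\end{corollary}
\begin{proof}
Run the recurrences of Proposition~\ref{prop:tw} with the rational weights~\eqref{eq:weights}, and reduce the entries of each finished table modulo $\Delta^{k+1}M$.
We claim that all entries are integers and that the final value is congruent to $Z$ modulo~$M$.
Let $\calR_x$ be the ring of those tables on $X_x$ that are integer polynomials in the quantities $b_{c(v)}$ and $\lambda_{c(v)}$, $v\in X_x$.

First, the recurrences map tables in the rings of the children to tables in~$\calR_x$.
Only the forget node needs a check.
There, $h$ is an integer polynomial because $\lambda_\alpha^{b_\beta}=1+(\lambda_\alpha-1)b_\beta$.
Moreover, $\sum_\alpha w(\alpha)b_\alpha^j\lambda_\alpha^d$ is an integer: it equals $f_\rho(d)+zf_\sigma(d)$ for $j=0$ and $zf_\sigma(d)$ for $j\geq 1$.
Being linear in each child table, the recurrences also preserve congruence modulo the ideals~$M\calR_x$.

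Second, $\Delta^{k+1}$ times any integer table lies in~$\calR_x$.
Indeed, for $\alpha\in S_\sigma$, the polynomial $b_{c(v)}\prod_{\beta\in S_\sigma\setminus\{\alpha\}}(\lambda_{c(v)}-\lambda_\beta)$ vanishes unless $c(v)=\alpha$, in which case its value divides~$\Delta$.
The same holds for $S_\rho$ with $1-b_{c(v)}$ in place of~$b_{c(v)}$.
Multiplying over $v\in X_x$ shows that $\calR_x$ contains $\Delta^{|X_x|}$ times the indicator of any one colouring.

So each reduction changes a table by an element of~$M\calR_x$.
By induction, the computed table lies in $\calR_x$ and is congruent to $A_x$ modulo~$M\calR_x$.
At the root, $\calR_x=\Z$, which proves the claim.

In a forget node, we compute with $\Delta w$ and then divide exactly by~$\Delta$.
For $1\leq z\leq M$, all numbers have $\bigO(k\log M)$ bits, so the algorithm takes $\bigO(ns^{k+1}i_\times(k\log M))$ time.
Take $z$ and $M$ as in Theorem~\ref{thm:tw} for the first bound, take $z=1$ and $M=2^{n+1}$ for the second, and apply~\eqref{eq:mult}.
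\end{proof}

\section{Dynamic Programming on Branch Decompositions}\label{sec:bw}
Lemma~\ref{lem:identity} does not involve a decomposition, so we only need to replace Proposition~\ref{prop:tw}.
We do so with the method of Dorn~\cite{Dorn06}.
A branch decomposition ignores isolated vertices.
We assume that there are none, as they merely multiply $P(z)$ by a power of $\chi_\rho(0)+\chi_\sigma(0)z$.

\begin{proposition}\label{prop:bw}
Let $S$, $w$, $h$, $Q$, and $\ell$ be as in Proposition~\ref{prop:tw}.
From a branch decomposition of width~$k$, one can compute $Z\bmod Q$ in $\bigO(ms^{\frac{\omega}{2}k}i_\times(\ell))$ time.
\end{proposition}
\begin{proof}
Define $A_x$ by~\eqref{eq:table}, now with the sets $V_x$, $X_x$, $U_x$, and $E_x$ of the branch decomposition.
Again, the only entry at the root is~$Z$.

\case{Leaf node} Here $|V_x|=2$, and we evaluate~\eqref{eq:table} directly.

\case{Internal node} Let $l$ and $r$ be the children of~$x$.
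A vertex lies in one of $X_x$, $X_l$, $X_r$ only if it meets at least two of the edge sets $E\setminus E_x$, $E_l$, $E_r$, and then it lies in at least two of these middle sets.
So there are disjoint sets $I$, $L$, $R$, $F$ with
\[ X_x=I\cup L\cup R,\qquad X_l=I\cup L\cup F,\qquad X_r=I\cup F\cup R. \]
We have $E_x=E_l\sqcup E_r$ and $U_x=U_l\sqcup U_r\sqcup F$.
Writing $c_Y$ for a colouring of~$Y$, we get
\[ A_x(c_I,c_L,c_R)=\sum_{c_F}\Big(A_l(c_I,c_L,c_F)\prod_{v\in F}w(c_F(v))\Big)\cdot A_r(c_I,c_F,c_R). \]
The expression in brackets can be tabulated with $\bigO(s^k)$ multiplications, by building the product over $F$ one vertex at a time.
For each~$c_I$, what remains is the product of an $s^{|L|}\times s^{|F|}$ matrix and an $s^{|F|}\times s^{|R|}$ matrix.
We compute it over the integers and then reduce modulo~$Q$.

Let $j=\min\{|L|,|F|,|R|\}$, and cut the matrices into blocks of size $s^j\times s^j$.
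In total, there are $s^{|I|+|L|+|F|+|R|-3j}$ block products, each taking $\bigO(s^{\omega j}i_\times(\ell))$ time.
Omitting a smallest one of $L$, $F$, $R$ from the four sets leaves a middle set.
Hence $|I|+|L|+|F|+|R|-j\leq k$ and $2j\leq k$.
The total exponent of $s$ is therefore at most $k+(\omega-2)j\leq\frac{\omega}{2}k$.
The tree has $2m-1$ nodes, which gives the stated bound.
\end{proof}

\begin{theorem}\label{thm:bw}
Let $\rho,\sigma\subseteq\N$ be finite or cofinite, with $s$ states.
From a branch decomposition of $G$ of width~$k$, the numbers $P_0,\ldots,P_n$ can be computed in $\bigO(mn^2s^{\frac{\omega}{2}k}i_\times(n))$ time.
\end{theorem}
\begin{proof}
Use Proposition~\ref{prop:bw} instead of Proposition~\ref{prop:tw} in the proof of Theorem~\ref{thm:tw}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Modulo a large integer, counting $[\rho,\sigma]$-dominating sets is the same as counting weighted $s$-colourings of the same graph.
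This gives both $[\rho,\sigma]$-domination theorems of~\cite{Source} from the standard algorithms for colourings.
In particular, it gives the bounds $\bigOs(3^k)$ and $\bigOs(3^{\frac{\omega}{2}k})$ for {\sc Dominating Set}.

The bounds $\bigOs(2^k)$ and $\bigOs(2^{\frac{\omega}{2}k})$ for counting perfect matchings follow in the same way.
Take the two terms of $f_{\{1\}}$ as states, with $w(\alpha)=a_\alpha$ and $h(\alpha,\beta)=1+\lambda_\alpha\lambda_\beta$.
Expanding the product over the edges gives $Z=\sum_{E'\subseteq E}\prod_v f_{\{1\}}(\deg_{E'}(v))$, so for $M=2^{m+1}$ the number of perfect matchings is $Z\bmod M$.

We have not treated the clique covering, packing, and partitioning problems of~\cite{Source}, its algorithms on clique decompositions, or its smaller polynomial factors for decision and optimisation variants.
It would be interesting to know whether the smaller bases of Focke et al.~\cite{Focke22} also come from partition functions with fewer states.

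\end{document}
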